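\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Curto--Yoo theorem on cubic column relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(3)$ be a positive semidefinite moment matrix with $M(2)$ invertible and with the column relation $Z^3=itZ+u\bar Z$, where $0<|u|<t<2|u|$. Curto and Yoo showed that $M(3)$ has a representing measure exactly when two linear equations hold among its moments, or equivalently when it satisfies one further cubic column relation.

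We prove this from the definitions, with no earlier result on moment problems and no machine computation. The main step is an identity for the square of the further cubic. It shows that one of the two equations already suffices. The same calculation shows that the hypotheses force $u>0$, which accounts for the half of the parameter range where the original count of zeros fails.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\gamma=\{\gamma_{jk}\}_{j+k\le 2n}$ be complex numbers with $\gamma_{00}>0$ and $\gamma_{kj}=\bar\gamma_{jk}$. The \textit{truncated complex moment problem} asks whether there is a positive Borel measure $\mu$ on $\mathbb C$, called a \textit{representing measure}, with $\gamma_{jk}=\int\bar z^jz^k\,d\mu$ for $j+k\le 2n$. Curto and Fialkow \cite{CF96} study this question through the linear relations among the columns of a matrix $M(n)$ built from $\gamma$. Once the singular quartic problem had been solved \cite{CF02}, it was natural to turn to cubic relations in $M(3)$. This note concerns the theorem of Curto and Yoo \cite{CY14} on the relation $Z^3=itZ+u\bar Z$.

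\subsection{\textbf{Moment Matrices}}

Write $\cP_m$ for the complex polynomials in $z,\bar z$ of degree at most $m$, and $\cZ(p)$ for the zero set of $p$ in $\mathbb C$. The \textit{Riesz functional} is the linear map $\Lambda:\cP_{2n}\to\mathbb C$ with $\Lambda(\bar z^jz^k)=\gamma_{jk}$; it satisfies $\Lambda(\bar p)=\overline{\Lambda(p)}$. The \textit{moment matrix} is defined by
\[
\langle M(n)\hat p,\hat f\rangle=\Lambda(p\bar f)\qquad(p,f\in\cP_n),
\]
where $\hat p$ is the coefficient vector of $p$. The \textit{column relation} $p(Z,\bar Z)=0$ means that $M(n)\hat p=0$. So if $M(3)\ge0$ and $p\in\cP_3$, then
\begin{equation}\label{kernel}
p(Z,\bar Z)=0\iff \Lambda(fp)=0\ \text{ for all } f\in\cP_3\iff\Lambda(|p|^2)=0 .
\end{equation}
In particular, column relations pass to conjugates, and hence to real and imaginary parts. We need nothing else about moment matrices.

\subsection{\textbf{Extremal Problems and Earlier Proofs}}

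A moment problem is \textit{extremal} when the rank of $M(n)$ equals the number of common zeros of its column relations. Curto, Fialkow and M\"oller \cite{CFM} proved that an extremal problem is soluble if and only if $M(n)\ge0$ and $\Lambda$ annihilates every member of $\cP_{2n}$ that vanishes at those zeros. The relation $Z^3=itZ+u\bar Z$ has been approached in the following ways.

\smallskip
\noindent(a) The original proof \cite{CY14} verifies the criterion of \cite{CFM}. It uses a resultant, a $6\times6$ determinant, a computer calculation of the kernel of a map $\mathbb C^{30}\to\mathbb C^{28}$, and a reduction of the monomial multiples of a second cubic.

\noindent(b) Idrissi and Zerouali \cite{IZ} recover the result from a theory of infinite recursive double sequences and positive extensions of moment matrices. They also point out that the count of seven zeros in \cite[Lemma 2.3]{CY14} is wrong when $u<0$.

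\noindent(c) Curto and Yoo \cite{CY17} treat extremal sextic problems by polynomial division, and Curto and Moore \cite{CM} treat extremal problems of any degree by Gr\"obner bases. These results take extremality as a hypothesis. In the present setting, that hypothesis amounts to the extra column relation (iv) below, which still has to be derived from the equations on the moments.

\subsection{\textbf{Statement of the Main Result}}

For $t,u\in\mathbb R$ we keep the notation of \cite{CY14}:
\[
q_7:=z^3-itz-u\bar z,\qquad q_{LC}:=i(z-i\bar z)(\bar zz-u).
\]
The equivalence of (i)--(iv) in the next theorem is the main result of \cite{CY14}.

\begin{theorem}\label{main}
Suppose that $M(3)\ge0$, $M(2)>0$ and $q_7(Z,\bar Z)=0$, where $0<|u|<t<2|u|$. Then $u>0$, and the following are equivalent.
\begin{itemize}
\item[(i)] $\gamma$ has a representing measure.
\item[(ii)] $\Lambda(q_{LC})=0$ and $\Lambda(zq_{LC})=0$.
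\item[(iii)] $\re\gamma_{12}-\im\gamma_{12}=u(\re\gamma_{01}-\im\gamma_{01})$ and $\gamma_{22}=(t+u)\gamma_{11}-2u\im\gamma_{02}$.
\item[(iv)] $q_{LC}(Z,\bar Z)=0$.
\item[(v)] $\Lambda(zq_{LC})=0$.
\end{itemize}
\end{theorem}

The proof rests on the identity
\begin{equation}\label{square}
\Lambda(|q_{LC}|^2)=-2(t+2u)\,\Lambda(zq_{LC}),
\end{equation}
which, by \eqref{kernel}, leads from (v) to (iv) at once. Given (iv), the measure is obtained by interpolation. We never have to determine the rank of $M(3)$, extend the matrix, or appeal to the criterion of \cite{CFM}.

To our knowledge \eqref{square}, the sufficiency of (v), and the fact that the hypotheses exclude $u<0$ are new. The other ingredients are borrowed. A change of variable that makes the coefficients of $q_7$ real appears in \cite[Corollary 4.3]{CY14}, and \eqref{id1} below is the real form of an identity in the proof of \cite[Theorem 3.1]{CY14}. The reduction to seven monomials in Lemma \ref{interp} is the division argument of \cite{CY17}, made explicit. Reading off the positivity of the densities from squares of interpolation polynomials is a standard device, used in \cite{CFM} and \cite{IZ}.

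\section{Cubic Column Relations}

Put $\omega:=e^{i\pi/4}$ and introduce real coordinates by $z=\omega(x+iy)$. Then $\cP_m$ is also the space of complex polynomials in $x,y$ of degree at most $m$. Since $i\omega=\omega^3$ and $\bar\omega=-\omega^3$, we have
\begin{equation}\label{coords}
q_7=\omega^3(A+iB),\qquad q_{LC}=-2\omega\,C,
\end{equation}
where
\[
A:=x(x^2-3y^2-t+u),\quad B:=y(3x^2-y^2-t-u),\quad C:=y(x^2+y^2-u).
\]
These three cubics satisfy
\begin{align}
xB-yA&=2xC,\label{id1}\\
B+C&=y(4x^2-2u-t),\label{id2}\\
3C-B&=y(4y^2-2u+t).\label{id3}
\end{align}

\begin{lemma}\label{zeros}
Let $0<u<t<2u$, and put $a:=\frac12\sqrt{2u+t}$, $b:=\frac12\sqrt{2u-t}$ and $c:=\sqrt{t-u}$. In the coordinates $(x,y)$, the set $\cZ(q_7)$ consists of the seven points
\[
(0,0),\qquad(\pm c,0),\qquad(\pm a,\pm b),
\]
and $C$ vanishes at all of them.
\end{lemma}

\noindent{\bf Proof.} On the line $y=0$ we have $B=C=0$ and $A=x(x^2-c^2)$, which accounts for the first three points. Suppose that $y\ne0$ and $A=B=0$. Then $x\neq0$, because $B(0,y)=-y(y^2+t+u)\ne0$. Hence $C=0$ by \eqref{id1}, and \eqref{id2}, \eqref{id3} give $x^2=a^2$, $y^2=b^2$. Conversely, at $(\pm a,\pm b)$ we get $B=C=0$ from \eqref{id2}, \eqref{id3}, and then $A=0$ from \eqref{id1}. \qed

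\subsection{\textbf{The Square of the Hidden Relation}}

\begin{lemma}\label{key}
Let $t,u\in\mathbb R$, and suppose that $M(3)\ge0$ and $q_7(Z,\bar Z)=0$. Then \eqref{square} holds. If also $M(2)>0$, then $u\ge0$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{kernel} and \eqref{coords}, $\Lambda(fA)=\Lambda(fB)=0$ for all $f\in\cP_3$. Applying $\Lambda$ to \eqref{id1}, and to \eqref{id1} multiplied by $xy$, we get
\[
\Lambda(xC)=0,\qquad\Lambda(x^2yC)=0 .
\]
Now multiply \eqref{id2} by $C$ and apply $\Lambda$. The terms $BC$ and $4x^2yC$ drop out, leaving
\[
\Lambda(C^2)=-(t+2u)\,\Lambda(yC).
\]
This is \eqref{square}, since $|q_{LC}|^2=4C^2$ and $zq_{LC}=2yC-2ixC$.

Finally, when $C$ is written out, the equation $\Lambda(x^2yC)=0$ becomes
\[
u\,\Lambda\big((xy)^2\big)=\Lambda\big((x^2y)^2\big)+\Lambda\big((xy^2)^2\big).
\]
The right side is nonnegative, and $\Lambda((xy)^2)>0$ if $M(2)>0$. \qed

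\begin{remark}
The theorem of \cite{CY14} is therefore true as printed, despite the miscount found in \cite{IZ}: for $u<0$, no matrix satisfies its hypotheses.
\end{remark}

\section{Main Theorem}

One more lemma is needed for Theorem \ref{main}. Let $\cI:=\cP_3A+\cP_3B+\cP_3C\subseteq\cP_6$.

\begin{lemma}[Interpolation]\label{interp}
Let $0<u<t<2u$, and let $w_1,\dots,w_7$ be the points of $\cZ(q_7)$. There are $\ell_1,\dots,\ell_7\in\cP_3$ such that $\ell_k(w_j)=\delta_{jk}$ and
\[
p-\sum_{k=1}^7p(w_k)\,\ell_k\in\cI\qquad\text{for every }p\in\cP_6 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\cE$ be the span of $1,x,y,x^2,xy,y^2,xy^2$. Any other monomial $x^my^n\in\cP_6$ is a multiple of $x^3$, $x^2y$ or $y^3$ by a monomial in $\cP_3$. Since
\[
A=x^3-3xy^2-c^2x,\quad \tfrac14(B+C)=x^2y-a^2y,\quad \tfrac14(3C-B)=y^3-b^2y,
\]
it is congruent modulo $\cI$ to a combination of monomials in $\cP_6$ with a smaller value of $2m+n$. By induction, $\cP_6=\cE+\cI$.

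Evaluation at $w_1,\dots,w_7$ maps $\cP_6$ onto $\mathbb C^7$, by Lagrange interpolation in the variable $z$, and it annihilates $\cI$, by Lemma \ref{zeros}. It therefore maps the seven-dimensional space $\cE$ onto $\mathbb C^7$, and so does this bijectively. Let $\ell_k\in\cE$ be the preimage of the $k$th unit vector. If $p=e+h$ with $e\in\cE$ and $h\in\cI$, then $e(w_k)=p(w_k)$ for all $k$, so $e=\sum_kp(w_k)\ell_k$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Lemma \ref{key} gives $u>0$, so Lemmas \ref{zeros} and \ref{interp} apply.

(i) $\Rightarrow$ (ii). A representing measure $\mu$ has $\int|q_7|^2\,d\mu=\Lambda(|q_7|^2)=0$. It is thus concentrated on $\cZ(q_7)$, where $q_{LC}$ vanishes by Lemma \ref{zeros}.

(ii) $\Rightarrow$ (v) is trivial, and (v) $\Rightarrow$ (iv) follows from \eqref{square} and \eqref{kernel}.

(iv) $\Rightarrow$ (i). Now $A$, $B$ and $C$ are all column relations, so $\Lambda$ annihilates $\cI$. By Lemma \ref{interp},
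\[
\Lambda(p)=\sum_{k=1}^7\Lambda(\ell_k)\,p(w_k)\qquad(p\in\cP_6).
\]
Taking $p=|\ell_k|^2$ gives $\Lambda(\ell_k)=\Lambda(|\ell_k|^2)\ge0$. Hence $\sum_k\Lambda(\ell_k)\delta_{w_k}$ is a representing measure.

(ii) $\Leftrightarrow$ (iii). Expanding, we have
\begin{align*}
q_{LC}&=\bar z^2z-u\bar z+i(\bar zz^2-uz),\\
zq_{LC}&=i\bar zq_7+\bar z^2z^2-(t+u)\bar zz+iu(\bar z^2-z^2).
\end{align*}
With $\sigma:=\gamma_{12}-u\gamma_{01}$, it follows that
\begin{align*}
\Lambda(q_{LC})&=\bar\sigma+i\sigma=(1+i)(\re\sigma-\im\sigma),\\
\Lambda(zq_{LC})&=\gamma_{22}-(t+u)\gamma_{11}+2u\im\gamma_{02}.
\end{align*}
So each equation in (ii) is equivalent to the corresponding equation in (iii). \qed

\begin{remark}\label{ineq}
By \eqref{square} and the last display, every matrix in Theorem \ref{main} satisfies
\[
\gamma_{22}\le(t+u)\gamma_{11}-2u\im\gamma_{02},
\]
and a representing measure exists exactly when equality holds. The measure is then unique, since it is concentrated on $\cZ(q_7)$ and gives $w_k$ the mass $\int\ell_k\,d\mu=\Lambda(\ell_k)$.
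\end{remark}

\section{Two Examples}

The proof did not require formulas for the $\ell_k$, but they are easy to give. For signs $\varepsilon,\eta\in\{1,-1\}$, evaluation at the seven points (with $a^2-3b^2=c^2$) confirms that
\begin{gather*}
\ell_{(0,0)}=1-\frac{x^2-3y^2}{c^2},\qquad
\ell_{(\varepsilon a,\eta b)}=\frac{y(y+\eta b)(a+\varepsilon x)}{4ab^2},\\
\ell_{(\varepsilon c,0)}=\frac{b^2x^2-a^2y^2+\varepsilon cx(b^2-y^2)}{2b^2c^2}.
\end{gather*}
We apply these formulas and Remark \ref{ineq} to the two positive semidefinite matrices in \cite[Section 4]{CY14}. Both have $t=2$, $u=\frac54$, $\gamma_{00}=1$, $\gamma_{11}=\frac{13}{14}$ and $\gamma_{02}=\frac{11i}{14}$, and their moments of odd degree vanish. The upper bound for $\gamma_{22}$ is therefore $\frac{59}{56}$.

\begin{example}
The first matrix has $\gamma_{22}=\frac{59}{56}$, so it has a representing measure. Here $a^2=\frac98$, $b^2=\frac18$, $c^2=\frac34$, while $\Lambda(x^2)=\frac67$, $\Lambda(y^2)=\frac1{14}$, $\Lambda(xy)=0$. The formulas above give $\Lambda(\ell_k)=\frac17$ for every $k$.
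\end{example}

\begin{example}
The second matrix has $\gamma_{22}=\frac{21}{20}=\frac{59}{56}-\frac1{280}$, so it has no representing measure; by \eqref{square}, $\Lambda(|q_{LC}|^2)=\frac9{280}$. It does satisfy $\Lambda(q_{LC})=0$. Thus the first equation in (ii), unlike the second, is not sufficient by itself.
\end{example}

\end{document}
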